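# The Ising antiferromagnet on random regular graphs at the Kesten–Stigum threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabian and Loick determined the limit law of the partition function of the Ising antiferromagnet on a random $d$-regular graph for fixed $\beta<\beta_{\rm KS}$. We determine it at the critical point and along every sequence $\beta_n\uparrow\beta_{\rm KS}$. At $\beta_{\rm KS}$, for every $d\ge3$, the mean of the log-partition function lies $\frac1{12}\log n+O(1)$ below the annealed value, and the fluctuations are Gaussian with variance $(\frac16+o(1))\log n$. We also find all moments of the partition function of order $s\in(0,2)$ up to constant factors. The same results hold for the $\pm J$ spin glass.

## 1. Introduction

Fix $d\ge3$ and let $\mathbb G$ be a uniformly random simple $d$-regular graph on $n$ vertices, with $dn$ even. Write $\sigma_e$ for the product of the spins at the ends of an edge $e$. The antiferromagnet has partition function
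$$Z_{\mathbb G,\beta}=\sum_{\sigma\in\{\pm1\}^n}\exp\Big(-\beta\sum_e\frac{1+\sigma_e}2\Big).$$
Put
$$b=d-1,\qquad \theta=\tanh(\beta/2),\qquad \kappa=b\theta^2 .$$
The Kesten–Stigum threshold $\beta_{\rm KS}=\log\frac{\sqrt b+1}{\sqrt b-1}$ corresponds to $\kappa=1$.

### Previous results

Coja-Oghlan, Loick, Mezei and Sorkin [4] showed that replica symmetry breaks at $\beta_{\rm KS}$. For fixed $\beta<\beta_{\rm KS}$, Fabian and Loick [9] proved that $Z_{\mathbb G,\beta}/\mathbb EZ_{\mathbb G,\beta}$ converges in law to an explicit function of Poisson cycle counts. Bencs, Huang, Lee, Liu and Regts [1] and Chen, Wang and Zhang [2] extended this analysis to complex temperatures, proving zero-freeness around $[0,(1-\delta)\beta_{\rm KS}]$. The papers [1, 2, 9] use small subgraph conditioning and stay a fixed distance below the threshold. At the threshold, the series $\sum_i\kappa^i/(2i)$ on which that method rests diverges. Prodromidis and Sly [11] treat the critical ferromagnet, where $b\theta=1$ and this series converges.

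A critical spin glass limit law is known for the Sherrington–Kirkpatrick (SK) model. After near-critical results of Dey and Kang [7], Du and Huang [8] proved a central limit theorem at criticality, with variance $\frac16\log n+O(1)$. Cheng, Liu, Shao and Xu [3] treated the critical window. These two proofs compare the model with the spherical model, using the rotational invariance of Gaussian matrices, which bounded-degree graphs lack. To our knowledge, no critical limit law was known for the antiferromagnet or the spin glass at bounded degree.

### New results

Give the edges i.i.d. couplings $\theta_e\in\{-\theta,\theta\}$ with $\mathbb E\theta_e\le0$, and set
$$Z=2^{-n}\sum_\sigma\prod_e(1+\theta_e\sigma_e).$$
Symmetric couplings give the $\pm J$ spin glass. The choice $\theta_e\equiv-\theta$ gives the antiferromagnet, for which
$$\log Z=\log Z_{\mathbb G,\beta}-n\Big[\Big(1-\frac d2\Big)\log2+\frac d2\log(1+e^{-\beta})\Big].$$
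Define
$$v=-\tfrac12\log\big(|1-\kappa|+n^{-1/3}\big),\qquad K=\log^2n,\qquad\eta=e^{-K}.$$

**Theorem 1.** *Fix $d\ge3$ and a compact set $\mathcal I\subset(-\infty,2)$. Uniformly over $\frac12\le\kappa\le1+n^{-1/2}$ and $s\in\mathcal I$,*
$$\log\mathbb E(Z+\eta)^s=\frac{s(s-1)}2\,v+O(|s|).$$

**Corollary 2.** *In the same range of $\kappa$:*

1. $\mathbb E\log Z=-v/2+O(1)$.
2. *For each fixed $s\in(0,2)$, $\mathbb EZ^s\asymp e^{s(s-1)v/2}$.*
3. *If $\kappa\to1$, at any rate, then $(\log Z+v/2)/\sqrt v\to\mathcal N(0,1)$ in distribution and with all moments.*

*In particular, at $\beta=\beta_{\rm KS}$,*
$$\frac{\log Z+\frac1{12}\log n}{\sqrt{\frac16\log n}}\xrightarrow{\ d\ }\mathcal N(0,1),\qquad \operatorname{Var}\log Z_{\mathbb G,\beta}\sim\tfrac16\log n,\qquad \mathbb EZ^s\asymp n^{s(s-1)/12}.$$

Together with [9], this gives the limit law for every fixed $\beta\le\beta_{\rm KS}$. Above the threshold we reach only $\kappa=1+n^{-1/2}$, although the critical window should have width $n^{-1/3}$.

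### Method

We add the edges of the configuration model one at a time, in the spirit of Comets and Neveu [5]. With $m$ half-edges still unmatched, the increment of $\log\mathbb E(Z+\eta)^s$ is governed by the mean squared correlation $a(m)$ between two of them.

A cavity equation relates $a(m)$ to the trace of the cube of the correlation matrix. It is a sparse analogue of the near-critical SK expansions of Talagrand and Chatterjee [12, §11.7], and it identifies $a(m)$ for $m\gg n^{2/3}$. A second cavity equation bounds $a(m)^2$ in terms of the trace of the fourth power. Together they show that the last $n^{2/3}$ edges contribute only $O(1)$.

These equations need an a priori overlap bound, which would normally require a lower tail estimate for $Z$. We avoid this by adding one configuration of weight $\eta$ in which all spins equal $0$. The cavity identities remain exact for the enlarged system.

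## 2. Set-up

Throughout, $n$ is large, so $\theta\le3/4$. We may assume $[-1,1]\subseteq\mathcal I$. Implicit constants depend only on $d$, $\mathcal I$, and the fixed moment or diagram under discussion. We write $f\lesssim g$ if $f$ is at most a constant times $g$. Errors of size $n^{O(1)}e^{-K}$ are absorbed without comment. Let $\vartheta_q=\mathbb E\theta_e^q$, so that $\vartheta_q\le0$ for odd $q$.

Take $N\in\{n-1,n\}$ vertices with $d$ half-edges each. Call $m$ *admissible* if $0\le m\le dN$ and $m\equiv dN\pmod 2$. Let $\mathbb P_{N,m}$ be the law of a uniformly random partial matching $G$ that leaves $m$ half-edges *free*, with i.i.d. couplings on its edges. Loops and multiple edges are allowed. Define $Z(G)$ as above, with prefactor $2^{-N}$, and put
$$\tilde Z=Z+\eta,\qquad w=Z/\tilde Z,\qquad \Phi_{N,m}=\Phi_{N,m}(s)=\mathbb E_{N,m}\tilde Z^s .$$
We write $\mathbb Q_{N,m}$ both for the tilted law $\tilde Z^s\,d\mathbb P_{N,m}/\Phi_{N,m}$ and for its expectation. The default subscript is $(n,m)$.

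The Gibbs measure lives on $\{\pm1\}^N\cup\{\mathbf 0\}$. It gives $\sigma\in\{\pm1\}^N$ mass $2^{-N}\prod_e(1+\theta_e\sigma_e)/\tilde Z$ and gives $\mathbf 0$ mass $\eta/\tilde Z$. Brackets $\langle\cdot\rangle$ denote averages over independent samples (replicas) $\sigma^1,\sigma^2,\dots$.

A half-edge $x$ carries the spin $\sigma_x$ of its vertex. For a nonempty set $S$ of free half-edges and a nonempty set $V$ of replicas, let
$$C_S=\Big\langle\prod_{x\in S}\sigma_x\Big\rangle,\qquad R_V=\frac1m\sum_{x\text{ free}}\ \prod_{i\in V}\sigma^i_x .$$
Juxtaposition in subscripts denotes union. If $x,y$ lie at the same vertex, then $C_{xy}=w$.

Joining two uniformly chosen free half-edges $x,y$ of $G\sim\mathbb P_{N,m}$ by a new edge $e$ gives $G^+\sim\mathbb P_{N,m-2}$. Given $G^+$, the edge $e$ is uniform. Moreover,
$$\tilde Z(G^+)=\tilde Z(G)\,(1+\theta_eC_{xy}).\tag{1}$$
In particular, adding or deleting an edge or a vertex changes $\tilde Z$ by a bounded factor.

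## 3. A priori bounds

Let $\Omega=\{\pm1\}^2$, and let $\mathrm{KL}(\pi)$ denote relative entropy with respect to the uniform law on $\Omega$. For $\sigma,\tau\in\{\pm1\}^N$, let $\nu$ be the empirical law of $(\sigma_x,\tau_x)$ over the free half-edges. For $m=0$, terms involving $\nu$ are omitted.

**Lemma 3.** *For admissible $m$ and $0\le\zeta\le1/20$,*
$$\mathbb E_{N,m}\,4^{-N}\sum_{\sigma,\tau}e^{(m/d)\mathrm{KL}(\nu)}\prod_e\big[(1+\theta_e\sigma_e)(1+\theta_e\tau_e)+\zeta\sigma_e\tau_e\big]\le n^{O(1)}e^{O(n\zeta^2)}.$$

*Proof.* Averaging over the couplings replaces each edge factor by
$$\psi=1+\vartheta_1(\sigma\sigma'+\tau\tau')+(\theta^2+\zeta)\sigma\tau\sigma'\tau' .$$
This is a positive probability density with respect to the uniform law on $\Omega^2$. Put $\delta=\zeta+n^{-1/2}$, so that $\theta^2+\zeta\le1/b+\delta$. Let $\mu$ be any law on $\Omega^2$, and let $\bar\mu$ be the average of its two marginals. We claim that
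$$\mathrm{KL}(\mu\|\psi)\ge\frac{2b}d\,\mathrm{KL}(\bar\mu)-O(\delta^2).\tag{2}$$

As in [10], we pass to the $L^p$ norm with $p=d/b\in(1,2)$, and we then follow the usual proof of two-point hypercontractivity. Let $f=(4\bar\mu)^{1/p}$, so that $\|f\|_p=1$. Write $f=f_0+f_1\sigma+f_2\tau+f_0x\,\sigma\tau$, where $0<f_0\le1$ and $|x|\le1$. Condition on $\sigma\tau$, apply Jensen's inequality, and use $\binom p{2k}\ge0$. This gives
$$1\ge f_0^2\Big(\frac{(1+x)^p+(1-x)^p}2\Big)^{2/p}\ge f_0^2\Big(1+\binom p2x^2\Big)^{2/p}\ge f_0^2\Big(1+\frac{x^2}b+cx^4\Big),$$
with $c=c(d)>0$ because $2/p>1$. Since $\vartheta_1\le0$,
$$\int(f\otimes f)\psi=f_0^2+\vartheta_1(f_1^2+f_2^2)+(\theta^2+\zeta)f_0^2x^2\le1+f_0^2(\delta x^2-cx^4)\le1+\frac{\delta^2}{4c}.$$
The Gibbs variational inequality, applied to $\log(f\otimes f)$, gives $\mathrm{KL}(\mu\|\psi)\ge\frac2p\mathrm{KL}(\bar\mu)-\log\int(f\otimes f)\psi$. This proves (2).

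Now generate $G$ by placing the half-edges uniformly into $dN$ slots, arranged as $\ell=(dN-m)/2$ ordered pairs and $m$ single slots. If $(\sigma,\tau)$ has empirical law $\pi$ over the vertices, the induced colouring of the slots is uniform among colourings with empirical law $\pi$. Classify the colourings by the empirical laws $\mu$ of the pairs and $\nu$ of the single slots. Then $dN\pi=2\ell\bar\mu+m\nu$.

We use the method of types [6, §11.1]: $M$ independent samples from a law $\lambda$ on $q$ points have a given attainable empirical law $\pi$ with probability between $(M+1)^{-q}e^{-M\mathrm{KL}(\pi\|\lambda)}$ and $e^{-M\mathrm{KL}(\pi\|\lambda)}$. It bounds the left side of the lemma by
$$n^{O(1)}\max_{\mu,\nu}\exp\Big(-N\mathrm{KL}(\pi)+dN\,\mathrm{KL}(\pi)-\ell\,\mathrm{KL}(\mu\|\psi)-m\,\mathrm{KL}(\nu)+\frac md\mathrm{KL}(\nu)\Big).$$
By convexity, $bN\,\mathrm{KL}(\pi)\le\frac bd\big(2\ell\,\mathrm{KL}(\bar\mu)+m\,\mathrm{KL}(\nu)\big)$. The terms in $\nu$ then cancel, and (2) bounds the rest by $O(n\delta^2)=O(n\zeta^2+1)$. ∎

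*Remark.* In particular, $\mathbb EZ^2\le n^{O(1)}$ up to and including $\beta_{\rm KS}$. The overview in [1, §2.1] describes this moment as exponentially large once $d\theta^2>1$. Lemma 3 shows that this does not happen for $\beta\le\beta_{\rm KS}$. That statement serves in [1] as motivation for a truncation.

We have $\Phi_{N,m}\ge e^{-O(K)}$. For $s\ge0$ this follows from $\tilde Z\ge\eta$. For $s<0$ it follows from Lemma 3 and Jensen's inequality $\mathbb E\tilde Z^s\ge(\mathbb E\tilde Z^2)^{s/2}$.

Let $F\ge0$ be a function of $G$ and two replicas that equals $1$ when either replica is $\mathbf 0$. Since $\tilde Z^{s-2}\le\eta^{s-2}$,
$$\mathbb Q_{N,m}\langle F\rangle\le1+e^{O(K)}\,\mathbb E_{N,m}\,4^{-N}\sum_{\sigma,\tau}F(\sigma,\tau)\prod_e(1+\theta_e\sigma_e)(1+\theta_e\tau_e).\tag{3}$$

Put $\rho=\sqrt{K/m}$. Let $a=a(m)=\mathbb QC_{xy}^2$, where $x,y$ are distinct uniformly chosen free half-edges.

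**Lemma 4.**

(a) *For $m\ge1$ there is a set of "good" graphs, of $\mathbb Q_{N,m}$-probability at least $1-e^{-K}$, on which $\langle R_V^{2p}\rangle\lesssim\rho^{2p}$ for every nonempty $V$ and every fixed integer $p\ge1$.*

(b) *For $2\le m\le n$, $a(m)\lesssim\sqrt{K/n}$.*

*Proof.* (a) Let $J=\max(R_{12}^2,|R_1R_2|)$. It vanishes if either replica is $\mathbf 0$, and otherwise $J\le2\,\mathrm{KL}(\nu)$ by Pinsker's inequality. By (3) and Lemma 3, $\mathbb Q_{N,m}\langle e^{mJ/(2d)}\rangle\le e^{c_0K}$ for a constant $c_0$. Call $G$ good if $\langle e^{mJ/(2d)}\rangle\le e^{(c_0+1)K}$. Markov's inequality gives the probability bound.

On a good graph, the Gibbs probability that $mJ/(2d)>(c_0+1)K+y$ is at most $e^{-y}$. Hence $\langle J^p\rangle\lesssim\rho^{2p}$. For $|V|=1$, use $\langle R_1^{2p}\rangle^2\le\langle J^{2p}\rangle$. For $|V|\ge2$, use
$$\langle R_V^{2p}\rangle=m^{-2p}\sum_{x_1,\dots,x_{2p}}\langle\sigma_{x_1}\cdots\sigma_{x_{2p}}\rangle^{|V|}\le\langle R_{12}^{2p}\rangle .$$

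(b) Let $Y_e=\sigma_e/(1+\theta_e\sigma_e)$. In the setting of (1), $\langle Y_e\rangle_{G^+}=C_{xy}/(1+\theta_eC_{xy})$. The tilts of $G$ and $G^+$ differ by a bounded factor, and $G^+$ has at least $n$ edges. Therefore
$$a\lesssim\frac1n\,\mathbb Q_{n,m-2}\Big\langle\sum_eY_e(\sigma^1)Y_e(\sigma^2)\Big\rangle .$$
Take $\zeta=\sqrt{K/n}$ and $F=\prod_e(1+\zeta Y_e(\sigma^1)Y_e(\sigma^2))$. Jensen's inequality, (3) and Lemma 3 give $\mathbb Q_{n,m-2}\langle\log F\rangle\lesssim K$. Since $\log F\ge\zeta\sum_eY_e(\sigma^1)Y_e(\sigma^2)-O(n\zeta^2)$, the claim follows. ∎

## 4. Cavity equations

In this section and the next, $n^{1/5}\le m\le dn$. Put
$$t=1-\frac m{dn},\qquad\varepsilon=1-\kappa t,\qquad\gamma=b(b-1)t^2\theta^4,\qquad\Delta=\rho^4+\frac\rho n .$$
We will often use $\max(1/n,1/m)\le\rho^2=o(1)$.

A *diagram* is a product $H=\prod_{i=1}^kC_{S_i}$, where the $S_i$ are nonempty sets of abstract *labels*, each of even size. We write $r$ for the number of labels. The *degree* of a label is the number of indices $i$ for which $S_i$ contains it. The labels are placed uniformly at random on distinct free half-edges, and this randomness is included in $\mathbb P$ and $\mathbb Q$.

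**Lemma 5.** *Let $G$ be good, with $m+O(1)$ free half-edges. Fix the positions of some labels of $H$. Average the other $r'$ labels over distinct free half-edges outside a set of bounded size that contains the fixed positions. The result is $O(\rho^{r'})$. In particular, $\mathbb QH=O(\rho^r)$.*

*Proof.* Use one replica for each factor. Then $H=\langle\prod_y\prod_{i\in V(y)}\sigma^i_y\rangle$, where $V(y)=\{i:y\in S_i\}$. Inside the bracket, apply inclusion–exclusion over coincidences. This writes the sum over distinct positions as a bounded linear combination, indexed by partitions of the $r'$ labels, of products of unrestricted sums.

Divide by $m^{r'}$. A block $\{y\}$ contributes $O(|R_{V(y)}|+1/m)$. A block of size $l\ge2$ contributes $O(m^{1-l})=O(\rho^l)$. Hölder's inequality and Lemma 4(a) finish the proof. ∎

### Removing a vertex

Let $u$ be the last vertex. Its *pattern* $\omega$ records which half-edges of $u$ are free, which labels they carry, and which half-edges of $u$ are matched to each other. Let $j$ be the number of remaining half-edges of $u$, and let $X$ be the set of their partners.

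Under $\mathbb P(\cdot\mid\omega)$, the graph $G'=G-u$ has law $\mathbb P_{n-1,m'}$, where $m'$ is determined by $\omega$ and $|m'-m|\le d$. Given $G'$, the elements of $X$ and the labels not at $u$ occupy uniformly random distinct free half-edges of $G'$. So we may treat the elements of $X$ as new labels. The couplings $(\theta_x)_{x\in X}$ of the deleted edges are independent of everything else.

Primes refer to $G'$, so $\Phi'=\Phi_{n-1,m'}$ and $\mathbb Q'=\mathbb Q_{n-1,m'}$. By (1), $\Phi'\asymp\Phi$ and $\mathbb Q(\omega)\asymp\mathbb P(\omega)$.

Suppose $\omega$ has no loop. For $A\subseteq X$ write $\theta_A=\prod_{x\in A}\theta_x$, and put
$$U=\sum_{\emptyset\ne A\subseteq X,\ |A|\text{ even}}\theta_AC'_A .$$
Expand $\prod_{x\in X}(1+\theta_x\sigma_u\sigma_x)$ and sum over $\sigma_u$. For a nonempty set $S$ of free half-edges away from $u$, and a free half-edge $z$ at $u$, we get
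$$\tilde Z=\tilde Z'(1+U),\qquad C_S=\frac{\sum_{|A|\text{ even}}\theta_AC'_{SA}}{1+U},\qquad C_{Sz}=\frac{\sum_{|A|\text{ odd}}\theta_AC'_{SA}}{1+U}.\tag{4}$$
These identities are exact because the configuration $\mathbf 0$ contributes to no correlation. The factor $1+U$ is bounded above and below by positive constants.

Suppose also that at most one label of $H$ is at $u$, and call it $z$ if there is one. By (4),
$$\mathbb E[\tilde Z^sH\mid\omega]=\Phi'\,\mathbb Q'\big[(1+U)^{s-k}P\big],\qquad P=\prod_{i=1}^k\sum_{A_i\subseteq X}\theta_{A_i}C'_{(S_i\setminus\{z\})A_i}.\tag{5}$$
Here $|A_i|$ is odd if $S_i$ contains a label at $u$, and even otherwise.

Let $r'$ be the number of labels of $H$ not at $u$. For $L\in\{2,4\}$, Taylor's theorem gives
$$\mathbb Q'\big[(1+U)^{s-k}P\big]=\sum_{l<L}\binom{s-k}l\mathbb Q'[U^lP]+O\big(\rho^{r'}\,\mathbb Q'U^L\big).\tag{6}$$
Indeed, the Taylor remainder is $O(U^L)$ and does not depend on the positions of those $r'$ labels. We may therefore average $P$ over them first and apply Lemma 5.

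Lemma 5 also gives $\mathbb Q'U^2\lesssim\rho^2$. Expanding $U^lP$ produces boundedly many diagrams on $G'$, each multiplied by $\prod_{x\in X}\theta_x^{\deg x}$. A term that uses $i$ elements of $X$ has expectation $O(\rho^{r'+i})$.

**Lemma 6.** *For every $m'$ admissible for $n-1$ vertices with $|m'-m|\le d$, and every loopless pattern $\omega$,*
$$\Phi'=\Phi\,(1+O(\rho^2)),\qquad\mathbb Q(\omega)=\mathbb P(\omega)(1+O(\rho^2)),\qquad\mathbb Q'H=\mathbb QH+O(\rho^{r-2}\Delta).$$
*If $\omega$ carries no label of $H$, then also $\mathbb Q[H\mid\omega]=\mathbb QH+O(\rho^{r-2}\Delta)$.*

*Proof.* If no label of $H$ is at $u$, every term in (6) other than $H$ itself uses at least two elements of $X$. Taking $L=2$ gives
$$\mathbb E[\tilde Z^sH\mid\omega]=\Phi'\big(\mathbb Q'H+O(\rho^{r+2})\big).\tag{7}$$
This includes the case $H=1$, $r=0$.

The same calculation applies to adding an edge to $G'$: take $|X|=2$ and replace $\theta_X$ by $\theta_e$. It gives
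$$\Phi_{n-1,m'-2}\,\mathbb Q_{n-1,m'-2}H=\Phi'\big(\mathbb Q'H+O(\rho^{r+2})\big).$$
So as $m'$ ranges over the permitted values, $\Phi'$ changes by a factor $1+O(\rho^2)$, and $\mathbb Q'H$ changes by $O(\rho^{r+2})$.

Now average (7) over patterns. A loop at $u$ has probability $O(1/n)$, so the case $H=1$ gives the first two claims. For general $H$, Lemma 5 applied to $G$ bounds the excluded patterns. Those with $i\ge1$ labels of $H$ at $u$ contribute $O(n^{-i}\rho^{r-i})$ to $\mathbb QH$. Those with a loop and no label contribute $O(\rho^r/n)$. All errors are $O(\rho^{r+2}+\rho^{r-1}/n)=O(\rho^{r-2}\Delta)$. ∎

Distinguish a label $z$ of $H$. Let $\mathcal C$ be the event that the vertex carrying $z$ has no loop and carries exactly one other label.

**Lemma 7.** *Let $z$ have degree $q$.*

(a) *If $q\ne2$, then $|\mathbb QH|\lesssim\rho^{r-3}\Delta=\rho^{r+1}+\rho^{r-2}/n$.*

(b) *If $q=2$, write $H=C_{Y_1z}C_{Y_2z}\prod_{i\ge3}C_{S_i}$. With two new labels $x,x'$, put*
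$$H^*=C_{Y_1x}C_{Y_2x'}\Big(\sum_{i\ge3}C_{S_ixx'}\prod_{l\ge3,\,l\ne i}C_{S_l}-(k-s)\,C_{xx'}\prod_{l\ge3}C_{S_l}\Big).$$
*Then*
$$\varepsilon\,\mathbb QH=\mathbb Q[H\mathbf 1_{\mathcal C}]+\gamma\,\mathbb QH^*+O(\rho^{r-2}\Delta).$$

*Proof.* By symmetry we may condition on $z$ being the first half-edge of $u$. Call a pattern *regular* if it has no loop and no other label.

By Lemma 5, patterns with $i$ further labels contribute $O(n^{-i}\rho^{r-1-i})$, with an extra factor $1/n$ if there is a loop. Thus $\mathbb Q[H\mathbf 1_{\mathcal C}]=O(\rho^{r-2}/n)$, and the other non-regular patterns contribute $O(\rho^{r-1}/n)$.

Under $\mathbb P$, the other free half-edges form a uniform $(m-1)$-subset of $dn-1$ half-edges. Hence
$$\mathbb E[j;\text{regular}]=bt+O(1/n),\qquad\mathbb E[j(j-1);\text{regular}]=b(b-1)t^2+O(1/n).\tag{8}$$

For a regular pattern, apply (5) and (6) with $r'=r-1$. Every term uses at least one element of $X$. If it uses exactly one, say $x$, then $l=0$, $A_i=\{x\}$ when $z\in S_i$, and $A_i=\emptyset$ otherwise. These terms sum to $j\vartheta_q\mathbb Q'H$. By (8) and Lemma 6, their total contribution to $\mathbb QH$ is
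$$bt\,\vartheta_q\,\mathbb QH+O(\rho^{r-2}\Delta).\tag{9}$$

(a) Take $L=2$. All other terms and the remainder are $O(\rho^{r+1})$, so
$$(1-bt\vartheta_q)\,\mathbb QH=O(\rho^{r+1}+\rho^{r-2}/n).$$
For odd $q$ the prefactor is at least $1$. For even $q\ge4$ it is at least $1-\kappa^2/b\ge1/4$.

(b) Take $L=4$. By part (a) and Lemmas 5 and 6,
$$\mathbb Q'U^4\lesssim\mathbb Q'(C'_{xy})^4+\rho^4\lesssim\Delta/\rho .$$
So the remainder in (6) is $O(\rho^{r-2}\Delta)$. Terms using at least three elements of $X$ are $O(\rho^{r+2})$. A term using exactly two has $r+1$ labels. By part (a) and Lemma 6, it is $O(\rho^{r-2}\Delta)$ unless both new labels have degree $2$.

In a term using exactly $x$ and $x'$, the sets $A_1,A_2$ are singletons, and every other nonempty subset of $X$ that occurs equals $\{x,x'\}$. Both degrees equal $2$ precisely when $A_1\ne A_2$ and $\{x,x'\}$ occurs once. It occurs either as some $A_i$ with $i\ge3$, or through the factor $(s-k)U$. These terms sum to $j(j-1)\theta^4\mathbb Q'H^*$. By (8) and Lemma 6 they contribute $\gamma\,\mathbb QH^*+O(\rho^{r-2}\Delta)$. Combine this with (9), noting that $bt\vartheta_2=1-\varepsilon$. ∎

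## 5. The mean squared correlation

Let $a_p=\mathbb QC_S^2$ for $|S|=2p$, so that $a_1=a$, and put $a_0=1$. Define
$$T_3=\mathbb Q\,C_{xy}C_{yz}C_{zx},\qquad T_4=\mathbb Q\,C_{xy}C_{yy'}C_{y'x'}C_{x'x},\qquad B=\mathbb Q\,C_{xy}C_{x'y'}C_{xyx'y'} .$$
We apply Lemma 7(b) three times.

**First, take $H=C_{zy}^2$.** On $\mathcal C$ we have $H=w^2$. Using Lemma 6 to evaluate $\mathbb Q(\mathcal C)$, we get
$$\varepsilon a+(2-s)\gamma T_3=\mathbb Q[w^2\mathbf 1_{\mathcal C}]+O(\Delta),\qquad\mathbb Q(\mathcal C)=\frac b{dn}+O(\Delta).\tag{10}$$

**Second, take $H=C_{zy}C_{zy'}C_{yy'}$.** If $y$ shares the vertex of $z$, then $H=wC_{zy'}^2$. By (4), its expectation given any such pattern in $\mathcal C$ is at most a constant times $\sum_{|A|\text{ odd}}\mathbb Q'(C'_{y'A})^2\lesssim\rho^2$. The same holds with $y$ and $y'$ exchanged. Thus $\mathbb Q[H\mathbf 1_{\mathcal C}]=O(\rho^2/n)$, and
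$$\gamma B=\varepsilon T_3+(3-s)\gamma T_4+O(\rho\Delta).\tag{11}$$

**Third, take $H=C_{Yz}^2$ with $|Y|=2p-1$.** Here $H^*=-(2-s)C_{Yx}C_{Yx'}C_{xx'}$. Expanding $\langle(\sum_{x\notin Y}C_{Yx}\sigma_x)^2\rangle\ge0$ gives
$$\mathbb Q\,C_{Yx}C_{Yx'}C_{xx'}\ge-\frac{a_p}{m-2p}\ge-O(\rho^{2p+2}).$$
If $p\ge2$ and $y\in Y$ shares the vertex of $z$, then $H=C_{Y\setminus\{y\}}^2$. The last claim of Lemma 6 gives $\mathbb Q[H\mathbf 1_{\mathcal C}]\lesssim(a_{p-1}+\rho^{2p-4}\Delta)/n$. For $p=1$ this term is $O(1/n)$. Since $s<2$, we obtain
$$\varepsilon a_p\lesssim a_{p-1}/n+\rho^{2p-2}\Delta\qquad(p=1,2,3).\tag{12}$$

Next, let $D$ be the symmetric $m\times m$ matrix with entries $D_{xy}=C_{xy}/m$ for $x\ne y$ and zero diagonal. Put $\chi=\mathbb Q\operatorname{tr}|D|^3$. We have $\operatorname{tr}D^2\le\langle R_{12}^2\rangle$ and $\mathbb Q\operatorname{tr}D^2\le a$. We claim that
$$|T_3|\lesssim\chi\le T_3+O(\rho^4),\qquad T_4\lesssim\mathbb Q\operatorname{tr}D^4,\qquad a^2\le B+O(\rho^5).\tag{13}$$

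Write $(m)_i$ for the falling factorial. The matrix $mD+w\,\mathrm{Id}$ is a Gram matrix, so every eigenvalue $\lambda$ of $D$ is at least $-1/m$. Hence $|\lambda|^3\le\lambda^3+2\lambda^2/m$. Since $\mathbb Q\operatorname{tr}D^3=(m)_3T_3/m^3$, the first claim follows.

In the expansion of $\operatorname{tr}D^4$, every term with a repeated index is a square. This gives the second claim.

For the third, let $W=\sum_{x\ne y}C_{xy}\sigma_x\sigma_y$. Then
$$(m)_2^2\,a^2=(\mathbb Q\langle W\rangle)^2\le\mathbb Q\langle W^2\rangle\le(m)_4B+4(m)_3T_3+2(m)_2\,a,$$
and Lemma 5 completes the proof of (13).

**Proposition 8.**

(i) *If $n^{1/5}\le m\le n^{3/5}$, then $a\lesssim(\rho/n)^{1/2}+\rho^{5/2}$.*

(ii) *If $n^{3/5}\le m\le n^{2/3}$, then $a\lesssim n^{-1/3}m^{-1/2}$.*

(iii) *If $m\ge n^{2/3}$, then $a\lesssim1/m$ and*
$$\Big|a-\frac b{dn\varepsilon}\Big|\lesssim nm^{-5/2}+\frac\rho m+n\,\mathbb Q(1-w).$$

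*Proof.* We begin with two general estimates.

Suppose $m\ge n^{3/5}$. Since $\kappa\le1+n^{-1/2}$, we have $\varepsilon=1-\kappa+\kappa m/(dn)\gtrsim m/n$. Also $K^2\Delta\le1/n$. Induction in (12) therefore gives $a_p\lesssim m^{-p}$ for $p\le3$. Expand $\langle R_{12}^6\rangle$ and group the terms by the set of half-edges that occur an odd number of times. This gives
$$\mathbb Q(\operatorname{tr}D^2)^3\le\mathbb Q\langle R_{12}^6\rangle\lesssim\sum_{p=0}^3m^{p-3}a_p\lesssim m^{-3}\qquad(m\ge n^{3/5}).\tag{14}$$

Now suppose $n^{1/5}\le m\le n^{2/3}$. Then $\gamma\gtrsim1$ and $1/n\le\rho^3$. By (10) and (13),
$$\varepsilon a+(2-s)\gamma\chi\lesssim1/n+\rho^4 .$$
If $\varepsilon<0$, then $|\varepsilon|a\lesssim n^{-1/2}\rho^2\le1/n+\rho^4$. Using also (11) and (13), we conclude that
$$|\varepsilon|a+\chi\lesssim\frac1n+\rho^4,\qquad a^2\lesssim\mathbb Q\operatorname{tr}D^4+|\varepsilon|\chi+\rho^5\qquad(m\le n^{2/3}).\tag{15}$$

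(i) On good graphs the operator norm of $D$ is at most $(\operatorname{tr}D^2)^{1/2}\lesssim\rho$. So, up to negligible errors, $\mathbb Q\operatorname{tr}D^4\lesssim\rho\chi$ and $\chi\lesssim\rho a$. Now (15) gives $a^2\lesssim\rho/n+\rho^5$.

(ii) Here $\varepsilon>0$ and $\rho^4\le1/n$, so $\varepsilon a+\chi\lesssim1/n$. If $\varepsilon\ge n^{-1/3}$, then $a\lesssim n^{-2/3}\le n^{-1/3}m^{-1/2}$.

Otherwise $\varepsilon\chi\lesssim n^{-4/3}\le n^{-2/3}/m$. By Hölder's inequality and (14),
$$\mathbb Q\operatorname{tr}D^4\le\chi^{2/3}(\mathbb Q\operatorname{tr}D^6)^{1/3}\lesssim n^{-2/3}/m .$$
Also $\rho^5\le n^{-2/3}/m$. So (15) gives $a^2\lesssim n^{-2/3}/m$.

(iii) We have already shown that $a\lesssim1/m$. By (13) and (14), $|T_3|\lesssim\mathbb Q(\operatorname{tr}D^2)^{3/2}\lesssim m^{-3/2}$. Also $\rho^4\le m^{-3/2}$. Therefore (10) gives
$$\varepsilon a=\frac b{dn}+O\big(m^{-3/2}+\rho/n+\mathbb Q(1-w)\big).$$
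Divide by $\varepsilon\gtrsim m/n$. ∎

## 6. Proof of Theorem 1

### The configuration model

All sums below run over even $m\le dn$. We have $\Phi_{n,dn}=(1+\eta)^s$, and by (1),
$$\Phi_{n,m-2}/\Phi_{n,m}=\mathbb Q(1+\theta_eC_{xy})^s,$$
where $\theta_e$ is an independent coupling.

For $m<n^{1/5}$ this ratio is $1+O(|s|\sqrt a)$. By Lemma 4(b), these steps change $\log\Phi$ by a total of $O(|s|\,n^{1/5}(K/n)^{1/4})=O(|s|)$.

For $m\ge n^{1/5}$, expand to third order, with remainder $O(|s|C_{xy}^4)$. Lemma 7(a) gives $\mathbb QC_{xy}^q=O(\rho^3+1/n)$ for $q=1,3,4$. Since $a=O(\rho^2)$,
$$\log\frac{\Phi_{n,m-2}}{\Phi_{n,m}}=\frac{s(s-1)}2\,\theta^2a(m)+O\big(|s|(\rho^3+1/n)\big).\tag{16}$$
The errors sum to $O(|s|)$. By Proposition 8(i) and (ii),
$$\sum_{n^{1/5}\le m<n^{2/3}}a(m)\lesssim K^{5/4}n^{-1/20}+n^{-1/3}\sum_{2\le m\le n^{2/3}}m^{-1/2}=O(1).\tag{17}$$

For $m\ge n^{2/3}$ we have $a\lesssim1/m$. It follows that $|\log\Phi_{n,m}(s)|\lesssim\log n$ for every $m$. The same argument applies to the compact set $\mathcal I-1$, so
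$$\mathbb Q(1-w)=\eta\,\frac{\Phi_{n,m}(s-1)}{\Phi_{n,m}(s)}\le n^{O(1)}e^{-K}.$$
The errors in Proposition 8(iii) therefore sum to $O(1)$. Comparing the remaining sum with an integral gives
$$\begin{aligned}\theta^2\sum_{m\ge n^{2/3}}a(m)&=\sum_{m\ge n^{2/3}}\frac{\kappa}{dn(1-\kappa)+\kappa m}+O(1)\\&=-\frac12\log\Big(1-\kappa+\frac\kappa dn^{-1/3}\Big)+O(1)=v+O(1).\end{aligned}$$
Together with (16) and (17), this yields
$$\log\Phi_{n,0}(s)=\frac{s(s-1)}2\,v+O(|s|).\tag{18}$$

### Conditioning on simplicity

For a perfect matching $G$ of the half-edges, let $f(G)$ be the mean of $\tilde Z^s$ over the couplings. Let $\mathbb Q$ be the uniform law tilted by $f$.

Given a set $F$ of boundedly many disjoint pairs, form $G^F$ by inserting these pairs one at a time. If $\{x,y\}\in F$ is absent, replace the pairs $\{x,x'\},\{y,y'\}$ by $\{x,y\},\{x',y'\}$. If $G$ is uniform, then $G^F$ is uniform among matchings containing $F$. By (1), $f(G^F)=e^{O(|s|)}f(G)$. In particular,
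$$\mathbb Q(F\subseteq G)\lesssim\mathbb P(F\subseteq G).\tag{19}$$

List all possible loops and double edges as $F_1,\dots,F_M$, and let $p_i=\mathbb P(F_i\subseteq G)$. Then $\max_ip_i=O(1/n)$ and $\Lambda:=\sum_ip_i=O(1)$. Let $h_i(G)$ be the indicator that $G$ contains none of $F_1,\dots,F_i$, and put $g_i=\mathbb Qh_i$.

Suppose the radius-$2$ balls in $G$ around the one or two vertices of $F_i$ are disjoint trees. Then inserting $F_i$ destroys no loop or double edge and creates only $F_i$. Hence $h_{i-1}(G^{F_i})=h_{i-1}(G)$. By (19) and the usual union bound over short paths and cycles, this condition on the balls fails with $\mathbb Q$-probability $O(1/n)$. Therefore
$$g_{i-1}-g_i=p_i\,\frac{\mathbb E\big[f(G^{F_i})\,h_{i-1}(G^{F_i})\big]}{\mathbb Ef}=p_i\Big(\big(1+O(|s|)\big)g_{i-1}+O(1/n)\Big).$$
Iterating from $g_0=1$ gives
$$\mathbb Q(\text{simple})=\prod_i\big(1-p_i(1+O(|s|))\big)+O(1/n)=\exp\big(-\Lambda+O(|s|+1/n)\big).$$
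The case $s=0$ gives the same formula for $\mathbb P(\text{simple})$. Consequently
$$\mathbb E[\tilde Z^s\mid\text{simple}]=\Phi_{n,0}(s)\,\frac{\mathbb Q(\text{simple})}{\mathbb P(\text{simple})}=\Phi_{n,0}(s)\,e^{O(|s|+1/n)}.$$

The configuration model conditioned on simplicity is $\mathbb G$. So (18) proves Theorem 1 for $|s|\ge1/n$. The function $s\mapsto s^{-1}\log\mathbb E\tilde Z(\mathbb G)^s$ is nondecreasing and equals $-v/2+O(1)$ at $s=\pm1/n$. This covers $0<|s|<1/n$, and the case $s=0$ is trivial. ∎

## 7. Proof of Corollary 2

We first remove $\eta$. Theorem 1 with $s=-1$ gives
$$\mathbb P(Z\le\sqrt\eta)\le2\sqrt\eta\ \mathbb E\tilde Z^{-1}\le n^{O(1)}\sqrt\eta .$$
Off this event, $0\le\log\tilde Z-\log Z\le\sqrt\eta$. On it, the difference is $O(n)$, because $Z\ge(1-\theta)^{dn/2}$. Hence $\log\tilde Z-\log Z\to0$ in every $L^p$ with $p<\infty$.

For part 1, divide the estimate of Theorem 1 by $s$ and let $s\to0$.

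Part 2 follows from $Z^s\le\tilde Z^s\le2^s(Z^s+\eta^s)$, since $\eta^s$ is smaller than any power of $1/n$.

For part 3, note that $v\to\infty$. For fixed $\lambda\in\mathbb R$, take $s=\lambda/\sqrt v$ in Theorem 1. This gives
$$\log\mathbb E\exp\Big(\lambda\,\frac{\log\tilde Z+v/2}{\sqrt v}\Big)=\frac{\lambda^2}2+O\Big(\frac{|\lambda|}{\sqrt v}\Big).$$
Convergence of the moment generating functions on $\mathbb R$ implies convergence in distribution and of all moments. Finally, $v=\frac16\log n$ when $\kappa=1$. ∎
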